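\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathbf g}
\newcommand{\z}{\mathbf z}
\newcommand{\F}{\mathcal F_m}
\newcommand{\dv}{\operatorname{div}_m}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[A Direct Construction of the Total Variation Flow]
{A Direct Construction of the Total Variation Flow in Metric Random Walk Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk, Total variation flow, $1$-Laplacian, Nonlocal operators.\\
\indent 2020 {\it Mathematics Subject Classification:} 35R02, 45K05, 47J35, 05C81.}

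\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Maz\'on, Solera and Toledo on the Total Variation Flow (TVF) in metric random walk spaces: the characterization of the $1$-Laplacian by antisymmetric fields, existence and uniqueness for $L^2$ data, and the contraction principle in every $L^q$. We solve a Lipschitz ordinary differential equation, take a weak limit, and identify the limit by comparing two energy balances. The characterization of the $1$-Laplacian is then read off from the flow. Neither semigroup theory nor convex duality is used. Finally, we show that one clause of the original statement, the $W^{1,1}$ regularity up to time zero, can fail when the measure is infinite. We prove that clause whenever the measure is finite or the datum has bounded variation.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Preliminaries}

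In a metric random walk space $[X,d,m]$, each point $x$ carries a probability measure $m_x$, the law of one jump from $x$. Weighted graphs, Markov chains and integrable convolution kernels on $\R^N$ all fit into this setting. The total variation flow on such a space is the evolution formally given by
\[
u_t(t,x)=\int_X\frac{u(t,y)-u(t,x)}{|u(t,y)-u(t,x)|}\,dm_x(y).
\]

The local version of this flow is the subject of \cite{ACM}, and the case of kernels on $\R^N$ is treated in \cite[Chapter 7]{AMRT}. The general theory is due to Maz\'on, Solera and Toledo \cite{MST}; see also \cite{MSTBook}. Their central result has two parts. In \cite[Theorem 3.3]{MST} the subdifferential of the total variation is described by means of the duality theory of one-homogeneous functionals from \cite{ACM}. In \cite[Theorem 3.8]{MST} existence, uniqueness and contraction are deduced from the theory of nonlinear semigroups \cite{Brezis,CL} and of completely accretive operators \cite{BC}. Later work on related flows also starts from the Brezis--K\=omura theorem \cite{GMT}, or from Fenchel--Rockafellar duality and Minty's theorem \cite{GM}. Galiano \cite{Galiano} gave a direct treatment of nonlocal diffusion on bounded Euclidean domains, but for Lipschitz or H\"older nonlinearities, which excludes the sign function.

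The aim of this paper is to obtain both parts, Theorems \ref{subd} and \ref{main} below, from one elementary construction (Proposition \ref{exist}). It rests on three observations.
\begin{enumerate}
\item The nonlocal gradient is bounded on $L^2$. Once the sign is smoothed, the equation is therefore a Lipschitz ordinary differential equation, for every $L^2$ datum.
\item Weak convergence of the approximations suffices. The limit satisfies an energy inequality containing $|\nabla u|$ and an energy identity containing $\g\nabla u$, where $\g$ is the limit field. Together they force $\g\in\sign(\nabla u)$.
\item If $v$ is a subgradient at $u$, the flow with source $v$ starting at $u$ does not move. Its field is then the one that represents $v$.
\end{enumerate}
The usual proof of the Brezis--K\=omura theorem goes through resolvents, Yosida approximations, a Cauchy estimate and an extension to general data by density. None of these steps has to be redone here, and the duality argument is not needed either.

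The individual devices are classical; the contribution is to show that they suffice. The smoothing $\sqrt{r^2+\e^2}$ is standard for the local flow, see Feng and Prohl \cite{FP}. The time-weighted estimate is that of Brezis \cite[Chapter III]{Brezis}. Identifying a weak limit through the energy is the idea behind the monotonicity method \cite{Lions} and the Brezis--Ekeland principle \cite{BE}. Observation (3) is an evolution form of Minty's argument which, to our knowledge, goes back to B\'enilan and Brezis \cite{BB}. The use of the functions $(r-k)^+$ in the contraction principle comes from \cite{BC}.

One clause of \cite[Theorem 3.8]{MST} cannot be proved as printed. It asserts that $u\in W^{1,1}(0,T;L^2)$ for every $L^2$ datum, and Example \ref{counter} shows that this is false on the half-line graph. For general data the derivative is only locally integrable in time, as in the notion of strong solution used in \cite{GMT}. We prove the printed regularity, and more, when the invariant measure is finite or the datum has bounded variation. All the other assertions of the two theorems are proved in full generality.

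\subsection{Metric Random Walk Spaces}

Throughout, $(X,d)$ is a Polish space and $m=(m_x)_{x\in X}$ is a family of Borel probability measures such that $x\mapsto m_x(A)$ is Borel for each Borel set $A$. We fix a $\sigma$-finite Borel measure $\nu$ that is {\it reversible} for $m$. This means that the measure
\[
d\pi(x,y):=\tfrac12\,dm_x(y)\,d\nu(x)
\]
on $X\times X$ is invariant under $(x,y)\mapsto(y,x)$. Thus $\pi=\frac12\,\nu\otimes m_x$ is $\sigma$-finite and both of its marginals equal $\nu/2$. We allow $\nu(X)=\infty$. The moment and connectedness assumptions of \cite{MST} will not be needed.

\subsection{Tools from Functional Analysis}

We write $H:=L^2(X,\nu)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Besides integration theory, we use only the following textbook facts.
\begin{itemize}
\item If $G:H\to H$ is Lipschitz, then $u'=G(u)$, $u(0)=u_0$, has a solution in $C^1([0,T];H)$ (Picard's theorem).
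\item A bounded sequence in a Hilbert space has a weakly convergent subsequence. A bounded sequence in $L^\infty$ of a $\sigma$-finite Borel measure on a Polish space has a weakly$^*$ convergent subsequence.
\item Functions in $W^{1,1}(a,b;H)$ are absolutely continuous and differentiable a.e., and $W^{1,2}(a,b;H)$ embeds continuously in $C([a,b];H)$.
\end{itemize}
As usual, $\sign(r)=\{r/|r|\}$ for $r\ne0$ and $\sign(0)=[-1,1]$, while $\sign_0$ is the selection with $\sign_0(0)=0$.

\section{Gradient, Divergence and Total Variation in Metric Random Walk Spaces}

For $w:X\to\R$ and $\z:X\times X\to\R$, set
\[
\nabla w(x,y):=w(y)-w(x),\qquad
(\dv\z)(x):=\frac12\int_X\big(\z(x,y)-\z(y,x)\big)\,dm_x(y).
\]
If $\g$ is antisymmetric, then $(\dv\g)(x)=\int_X\g(x,y)\,dm_x(y)$. By Jensen's inequality and the properties of $\pi$, the operators $\nabla:L^p(\nu)\to L^p(\pi)$ and $\dv:L^p(\pi)\to L^p(\nu)$ are bounded for $1\le p\le\infty$, and $\|\dv\z\|_\infty\le\|\z\|_\infty$. Exchanging $x$ and $y$ gives
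\begin{equation}\label{parts}
\int_Xw\,\dv\z\,d\nu=-\int_{X\times X}\z\,\nabla w\,d\pi
\qquad\text{for } w\in L^p(\nu),\ \z\in L^{p'}(\pi).
\end{equation}

The {\it $m$-total variation} of $w\in H$ is
\[
\F(w):=\int_{X\times X}|\nabla w|\,d\pi\in[0,+\infty],
\]
and we write $w\in BV_m(X,\nu)$ when it is finite. This is the case if $w\in L^1(\nu)$, hence for every $w\in H$ if $\nu(X)<\infty$. By definition, $v\in\partial\F(u)$ means that $v\in H$ and
\[
\F(w)\ge\F(u)+\langle v,w-u\rangle\qquad\text{for all } w\in H.
\]
Taking $w=0$ shows that $\F(u)$ is then finite, and adding two such inequalities gives
\begin{equation}\label{mono}
\langle v_1-v_2,u_1-u_2\rangle\ge0\qquad\text{whenever } v_i\in\partial\F(u_i),\ i=1,2.
\end{equation}

Let $X_m^2(X):=\{\z\in L^\infty(\pi):\dv\z\in H\}$. When $\nu(X)=\infty$ we need the following extension of \eqref{parts}. For $w\in BV_m(X,\nu)$ it is the Green's formula stated in \cite[Section 3]{MST}.

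\begin{lemma}\label{green}
Let $w\in H$ and $\z\in X_m^2(X)$. If the negative part of $\z\nabla w$ is $\pi$-integrable, in particular if $w\in BV_m(X,\nu)$, then
\[
\int_{X\times X}\z\,\nabla w\,d\pi=-\langle\dv\z,w\rangle.
\]
\end{lemma}

\begin{proof}
For $k>0$, let $w_k:=\sign_0(w)(|w|-k)^+$. Then $|w_k|\le w^2/k$, so $w_k\in L^1(\nu)$, and $w_k\to w$ in $H$ as $k\downarrow0$. Since $\nabla w_k(x,y)=\int_{w(x)}^{w(y)}\chi_{\{|r|>k\}}\,dr$, we have $\nabla w_k=\theta_k\nabla w$ with $0\le\theta_k\uparrow1$. Apply \eqref{parts} to $w_k$ and use monotone convergence on the positive and negative parts of $\z\nabla w$.
\end{proof}

\section{The $1$-Laplacian and the Total Variation Flow}

We first solve the equation with a source that is constant in time. Fix $T>0$ and equip $Q:=(0,T)\times X\times X$ with the measure $d\mu:=dt\,d\pi$.

\begin{proposition}\label{exist}
Let $u_0,f\in H$. There exist $u\in C([0,T];H)$, with $u(0)=u_0$ and $u\in W^{1,2}(\delta,T;H)$ for all $\delta\in(0,T)$, and $\g\in L^\infty(Q)$, antisymmetric in $(x,y)$, such that, for a.e.\ $t$,
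\begin{equation}\label{flow}
u'(t)=\dv\g(t)+f,\qquad \g(t)\in\sign(\nabla u(t))\quad\pi\text{-a.e.}
\end{equation}
If $f=0$, then moreover
\begin{equation}\label{reg}
\int_0^Tt\,\|u'(t)\|^2dt\le\tfrac12\|u_0\|^2,\qquad\int_0^T\|u'(t)\|^2dt\le\F(u_0).
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1: the smoothed equation.} For $\e>0$, let $j_\e(r):=\sqrt{r^2+\e^2}-\e$. Then $j_\e'$ is odd, $|j_\e'|\le1$, $0\le j_\e''\le1/\e$, and
\begin{equation}\label{j}
(|r|-\e)^+\le j_\e(r)\le r\,j_\e'(r)\le|r|.
\end{equation}
The map $w\mapsto\dv j_\e'(\nabla w)+f$ is Lipschitz on $H$. Hence there is $u_\e\in C^1([0,T];H)$ with
\begin{equation}\label{ode}
u_\e'=\dv\g_\e+f,\qquad\g_\e:=j_\e'(\nabla u_\e),\qquad u_\e(0)=u_0.
\end{equation}
By Taylor's formula and \eqref{parts}, the functional $w\mapsto\int j_\e(\nabla w)\,d\pi$ is finite and differentiable on $H$, with gradient $-\dv j_\e'(\nabla w)$. So the energy $E_\e(t):=\int j_\e(\nabla u_\e(t))\,d\pi-\langle f,u_\e(t)\rangle$ satisfies, by \eqref{parts} and \eqref{j},
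\begin{equation}\label{two}
E_\e'=-\|u_\e'\|^2,\qquad
\tfrac12\big(\|u_\e\|^2\big)'=\langle f,u_\e\rangle-\int\g_\e\nabla u_\e\,d\pi\le-E_\e.
\end{equation}
Thus $\big(tE_\e+\frac12\|u_\e\|^2\big)'\le-t\|u_\e'\|^2$. Integrating, and using $E_\e\ge-\langle f,u_\e\rangle$, we get
\begin{equation}\label{apriori}
\|u_\e(t)-tf\|^2+2\int_0^ts\,\|u_\e'(s)\|^2ds\le\|u_0\|^2+t^2\|f\|^2,\qquad0\le t\le T.
\end{equation}

{\it Step 2: the weak limit.} By \eqref{apriori} and a diagonal argument, along a sequence $\e\to0$ we have $u_\e\rightharpoonup u$ weakly in $W^{1,2}(\delta,T;H)$ for every $\delta\in(0,T)$, and $\g_\e\rightharpoonup\g$ weakly$^*$ in $L^\infty(Q)$. The field $\g$ is antisymmetric and $|\g|\le1$. Also, $u_\e(t)\rightharpoonup u(t)$ in $H$ for every $t\in(0,T]$ and, since $\|u_\e(t)\|$ is uniformly bounded, $u_\e\rightharpoonup u$ in $L^2(0,T;H)$. Testing \eqref{ode} with functions in $(L^1\cap L^2)((\delta,T)\times X)$ and using \eqref{parts}, we obtain $u'=\dv\g+f$ a.e.

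Since $|\dv\g_\e|\le1$, we have $|\langle u(t)-u_0-tf,w\rangle|\le t\|w\|_{L^1(\nu)}$ for $w\in L^1(\nu)\cap H$. By \eqref{apriori}, $\limsup_{t\downarrow0}\|u(t)\|\le\|u_0\|$. Hence $u(t)\to u_0$ as $t\downarrow0$, first weakly and then strongly in $H$, and we set $u(0):=u_0$.

If $f=0$, then \eqref{two} and \eqref{j} give $\int_0^T\|u_\e'\|^2dt\le E_\e(0)\le\F(u_0)$. This bound and \eqref{apriori} yield \eqref{reg} by weak lower semicontinuity.

{\it Step 3: identification of the field.} Integrating the inequality in \eqref{two}, we find
\[
\int_Qj_\e(\nabla u_\e)\,d\mu\le\tfrac12\|u_0\|^2-\tfrac12\|u_\e(T)\|^2+\int_0^T\langle f,u_\e\rangle\,dt.
\]
If $B\subset Q$ has finite measure, then by \eqref{j} the left-hand side is at least $\int_B\big(\sign_0(\nabla u)\nabla u_\e-\e\big)\,d\mu$. This tends to $\int_B|\nabla u|\,d\mu$, because $\nabla u_\e\rightharpoonup\nabla u$ in $L^2(Q)$. Letting $\e\to0$ and then $B\uparrow Q$, we get
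\begin{equation}\label{ineq}
\int_Q|\nabla u|\,d\mu\le\tfrac12\|u_0\|^2-\tfrac12\|u(T)\|^2+\int_0^T\langle f,u\rangle\,dt.
\end{equation}
In particular $\nabla u\in L^1(Q)$. For a.e.\ $t$ we therefore have $u(t)\in BV_m(X,\nu)$ and $\dv\g(t)=u'(t)-f\in H$, and Lemma \ref{green} gives
\[
\int\g(t)\nabla u(t)\,d\pi=\langle f,u(t)\rangle-\tfrac12\tfrac{d}{dt}\|u(t)\|^2.
\]
Integrating over $(\delta,T)$ and letting $\delta\downarrow0$, we see that the right-hand side of \eqref{ineq} equals $\int_Q\g\nabla u\,d\mu$. As $|\g|\le1$, this forces $\g\nabla u=|\nabla u|$ a.e.\ in $Q$, that is, $\g\in\sign(\nabla u)$.
\end{proof}

We can now describe the subdifferential. The next result is \cite[Theorem 3.3]{MST}.

\begin{theorem}\label{subd}
For $u,v\in L^2(X,\nu)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $v\in\partial\F(u)$;
\item[(ii)] $v=-\dv\z$ for some $\z\in X_m^2(X)$ with $\|\z\|_\infty\le1$, and $\langle u,v\rangle=\F(u)$;
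\item[(iii)] $v=-\dv\z$ for some $\z\in X_m^2(X)$ with $\|\z\|_\infty\le1$ and $\int\z\nabla u\,d\pi=\F(u)$;
\item[(iv)] there is an antisymmetric $\g\in L^\infty(\pi)$ with $\|\g\|_\infty\le1$ such that
\begin{equation}\label{rep}
v(x)=-\int_X\g(x,y)\,dm_x(y)\qquad\text{for $\nu$-a.e. } x,
\end{equation}
and $-\int_X\int_X\g(x,y)\,dm_x(y)\,u(x)\,d\nu(x)=\F(u)$;
\item[(v)] there is an antisymmetric $\g\in L^\infty(\pi)$ with $\|\g\|_\infty\le1$ satisfying \eqref{rep} and $\g(x,y)\in\sign(u(y)-u(x))$ for $\pi$-a.e.\ $(x,y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(v)$\Rightarrow$(iv): apply Lemma \ref{green}, noting that $\g\nabla u=|\nabla u|\ge0$.

(iv)$\Rightarrow$(ii): take $\z=\g$.

(ii)$\Rightarrow$(iii): here $\F(u)$ is finite, so Lemma \ref{green} applies.

(iii)$\Rightarrow$(i): the integral in (iii) is nonnegative, so Lemma \ref{green} applies and $\F(u)=\langle v,u\rangle$. The same lemma gives $\F(w)\ge\langle v,w\rangle$ whenever $\F(w)<\infty$. Subtracting, we get (i).

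(i)$\Rightarrow$(v): let $(U,\g)$ be given by Proposition \ref{exist} with datum $u$ and source $f=v$. By \eqref{flow} and the implication (v)$\Rightarrow$(i) just proved, $v-U'(t)\in\partial\F(U(t))$ for a.e.\ $t$. Since $v\in\partial\F(u)$, \eqref{mono} gives $\frac{d}{dt}\|U(t)-u\|^2\le0$. Hence $U\equiv u$, and \eqref{flow} says that $\g(t)$ satisfies (v) for a.e.\ $t$.
\end{proof}

\begin{definition}\label{sol}
The {\it $1$-Laplacian} is the multivalued operator $\Delta_1^m:=-\partial\F$. A {\it solution} of the Cauchy problem
\begin{equation}\label{CP}
u_t-\Delta_1^mu\ni0\quad\text{in }(0,T)\times X,\qquad u(0)=u_0,
\end{equation}
is a function $u\in C([0,T];H)\cap W^{1,1}_{\rm loc}(0,T;H)$ such that $u(0)=u_0$ and $u'(t)\in\Delta_1^mu(t)$ for a.e.\ $t$.
\end{definition}

This class contains the $W^{1,1}(0,T;H)$ solutions considered in \cite{MST}, so the uniqueness and contraction statements below apply to them. We arrive at \cite[Theorem 3.8]{MST}, with the correction announced in the introduction.

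\begin{theorem}\label{main}
For each $u_0\in L^2(X,\nu)$ and $T>0$, problem \eqref{CP} has exactly one solution $u$. It satisfies \eqref{reg} and $|u_t|\le1$ a.e. If $\nu(X)<\infty$ or, more generally, if $u_0\in BV_m(X,\nu)$, then
\[
u\in W^{1,2}(0,T;L^2(X,\nu))\subset W^{1,1}(0,T;L^2(X,\nu)).
\]
Moreover, if $u$ and $v$ are the solutions with data $u_0$ and $v_0$, then, for $1\le q\le\infty$ and $0\le t\le T$,
\begin{equation}\label{contr}
\|(u(t)-v(t))^+\|_{L^q(X,\nu)}\le\|(u_0-v_0)^+\|_{L^q(X,\nu)}.
\end{equation}
\end{theorem}

\begin{proof}
Existence and regularity follow from Proposition \ref{exist} with $f=0$ and Theorem \ref{subd}. It remains to prove \eqref{contr} for any two solutions, since this implies uniqueness.

Fix $k>0$ and let $\Phi(a):=\int_X(a-k)^+d\nu$, which is finite for $a\in H$. By Chebyshev's inequality, $\nu(\{a>k\})\le\|a\|^2/k^2$. Hence, for $a,b\in H$,
\begin{equation}\label{Phi}
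\Phi(a)-\Phi(b)\le\int_{\{a>k\}}(a-b)\,d\nu\le\frac{\|a\|}{k}\,\|a-b\|,
\end{equation}
and $\Phi$ is Lipschitz on bounded sets. Let $w:=u-v$. Then $\varphi(t):=\Phi(w(t))$ is continuous on $[0,T]$ and locally absolutely continuous on $(0,T)$.

For a.e.\ $t$, the function $\varphi$ is differentiable at $t$, and Theorem \ref{subd} provides $\g\in\sign(\nabla u(t))$ and $\tilde\g\in\sign(\nabla v(t))$ with $w'(t)=\dv(\g-\tilde\g)$. Put $A:=\{w(t)>k\}$, a set of finite measure. Take $a=w(t)$ and $b=w(t-h)$ in \eqref{Phi}, divide by $h$ and let $h\downarrow0$. Using \eqref{parts}, we get
\[
\varphi'(t)\le\int_Aw'(t)\,d\nu=-\int(\g-\tilde\g)\,\nabla\chi_A\,d\pi\le0.
\]
Indeed, where $\nabla\chi_A>0$ we have $\nabla u(t)>\nabla v(t)$, hence $\g\ge\tilde\g$, and both inequalities are reversed where $\nabla\chi_A<0$. Therefore
\[
\int_X(w(t)-k)^+d\nu\le\int_X(w(0)-k)^+d\nu\qquad\text{for all } k>0.
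\]
For $q=1$, let $k\downarrow0$. For $q=\infty$, take any $k>\|w(0)^+\|_\infty$. For $1<q<\infty$, integrate in $k$ using $(r^+)^q=q(q-1)\int_0^\infty(r-k)^+k^{q-2}\,dk$.
\end{proof}

\section{Behaviour of the TVF at the Initial Time}

Since $|u_t|\le1$, the solution is Lipschitz in time, up to $t=0$, with values in $L^2(A,\nu)$ for every set $A$ of finite measure. Let us see that, on the whole space, it need not even belong to $W^{1,1}(0,T;L^2(X,\nu))$. The same phenomenon was observed by Mielke \cite[Section 3.4]{Mielke} for the gradient flow of $\int_\R|u|\,dx$ in $L^2(\R)$. Alternating signs reproduce it on a connected graph that satisfies all the hypotheses of \cite[Theorem 3.8]{MST}.

\begin{example}\label{counter}
Let $X=\{1,2,\dots\}$ be the half-line graph with unit weights. Thus $m_1=\delta_2$, $\nu(\{1\})=1$ and, for $n\ge2$, $m_n=\frac12(\delta_{n-1}+\delta_{n+1})$ and $\nu(\{n\})=2$. Define
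\[
a_n:=\frac1{\sqrt n\,\log(n+1)},\qquad u(t,n):=(-1)^n(a_n-t)^+.
\]
Since $\sum a_n^2<\infty$, we have $u\in C([0,T];H)$. For $t\ge\delta>0$ only finitely many coordinates are nonzero, so $u$ is Lipschitz on $[\delta,T]$. For $t>a_1$ we have $u(t)=0$. For $a_{N+1}<t<a_N$, set
\[
\g(n,n+1)=-\g(n+1,n):=(-1)^{\min\{n,N\}+1}.
\]
The difference $u(t,n+1)-u(t,n)$ has sign $(-1)^{n+1}$ for $n\le N$ and vanishes for $n>N$, so $\g\in\sign(\nabla u(t))$. Moreover, $(\dv\g)(n)$ and $u_t(t,n)$ are both equal to $(-1)^{n+1}$ for $n\le N$, and both vanish for $n>N$. By Theorems \ref{subd} and \ref{main}, $u$ is the unique solution with datum $u(0)$.

On $(a_{N+1},a_N)$ we have $\|u'(t)\|=\sqrt{2N-1}\ge\sqrt N$, whence
\[
\int_{a_{N+1}}^{a_N}\|u'(t)\|\,dt\ge\sqrt N\,(a_N-a_{N+1})
\ge\frac{1-\sqrt{N/(N+1)}}{\log(N+1)}\ge\frac1{2(N+1)\log(N+1)}.
\]
The sum over $N$ diverges. Hence $\int_0^T\|u'(t)\|\,dt=\infty$ for every $T>0$, and this datum admits no solution in $W^{1,1}(0,T;L^2(X,\nu))$.
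\end{example}

The decay and extinction estimates of \cite[Section 4]{MST} assume $\nu(X)<\infty$, so this example does not affect them.

\begin{thebibliography}{99}

\bibitem{ACM} F. Andreu, V. Caselles and J. M. Maz\'on, {\it Parabolic Quasilinear Equations Minimizing Linear Growth Functionals}. Progress in Mathematics 223, Birkh\"auser, 2004.

\bibitem{AMRT} F. Andreu, J. M. Maz\'on, J. D. Rossi and J. Toledo, {\it Nonlocal Diffusion Problems}. Mathematical Surveys and Monographs 165, AMS, 2010.

\bibitem{BB} Ph. B\'enilan and H. Brezis, Solutions faibles d'\'equations d'\'evolution dans les espaces de Hilbert. Ann. Inst. Fourier 22 (1972), 305--329.

\bibitem{BC} Ph. B\'enilan and M. G. Crandall, Completely accretive operators. In {\it Semigroup Theory and Evolution Equations}, Lecture Notes in Pure and Appl. Math. 135, Dekker, 1991, 41--75.

\bibitem{Brezis} H. Brezis, {\it Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

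\bibitem{BE} H. Brezis and I. Ekeland, Un principe variationnel associ\'e \`a certaines \'equations paraboliques. Le cas ind\'ependant du temps. C. R. Acad. Sci. Paris S\'er. A 282 (1976), 971--974.

\bibitem{CL} M. G. Crandall and T. M. Liggett, Generation of semi-groups of nonlinear transformations on general Banach spaces. Amer. J. Math. 93 (1971), 265--298.

\bibitem{FP} X. Feng and A. Prohl, Analysis of total variation flow and its finite element approximations. M2AN Math. Model. Numer. Anal. 37 (2003), 533--556.

\bibitem{Galiano} G. Galiano, Well-posedness of an evolution problem with nonlocal diffusion. arXiv:1803.07796.

\bibitem{GM} W. G\'orny and J. M. Maz\'on, On the $p$-Laplacian evolution equation in metric measure spaces. arXiv:2103.13373.

\bibitem{GMT} W. G\'orny, J. M. Maz\'on and J. Toledo, Evolution problems with perturbed $1$-Laplacian type operators on random walk spaces. arXiv:2410.15203.

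\bibitem{Lions} J.-L. Lions, {\it Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}. Dunod, 1969.

\bibitem{MST} J. M. Maz\'on, M. Solera and J. Toledo, The total variation flow in metric random walk spaces. Calc. Var. Partial Differential Equations 59 (2020), no.~1. Statements and numbering refer to arXiv:1905.01130.

\bibitem{MSTBook} J. M. Maz\'on, M. Solera and J. Toledo, {\it Variational and Diffusion Problems in Random Walk Spaces}. Birkh\"auser, 2023.

\bibitem{Mielke} A. Mielke, Relating a rate-independent system and a gradient system for the case of one-homogeneous potentials. arXiv:2010.00314.

\end{thebibliography}

\end{document}
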